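\documentclass[amsmath,amssymb,aps,prd]{revtex4}
\usepackage{amsfonts}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Hyperbolic criticality and sharp dynamical stability bounds for dilaton black holes with power-law Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Van der Waals like transition of $(n+1)$-dimensional dilaton black holes with power-law Maxwell field is known for spherical horizons with dilaton coupling $0<\alpha^2<1$. We show that this constraint is neither necessary for the transition to exist nor sufficient for its phases to be stable. Hyperbolic black holes with $1<\alpha^2<n-2$ also have a critical point, and their two phases coexist at every temperature \emph{above} the critical one. The coexistence curve is obtained exactly in both cases. We then reduce the coupled radial perturbations to a single wave equation. The spherical phases are radially stable along the whole coexistence curve if and only if $n+9\alpha^2\geq10$ and a second explicit inequality holds, which follows from the first when the Maxwell power satisfies $p\geq1$. Otherwise the small black hole acquires arbitrarily many growing modes at low temperature. The hyperbolic phases are radially stable for all $p\geq1$. Moreover, the critical black hole is radially stable whenever $n\geq4$, while it can be unstable for $n=3$.
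\end{abstract}

\maketitle

\section{Introduction}

A dilaton with Liouville-type potentials changes both the asymptotics and the thermodynamics of charged black holes~\cite{Chan,Sheykhi}. Topological solutions of this kind with a power-law Maxwell source were found in Ref.~\cite{Zangeneh}. They are labelled by the dimension $n+1$, the horizon curvature $k$, the dilaton coupling $\alpha$ and the power $p$.

When the cosmological constant is treated as a pressure~\cite{Kastor}, charged AdS black holes behave like a liquid-gas system~\cite{Kubiznak}. Zhao {\it et al.}~\cite{Zhao} found the critical point of the dilaton black holes with $p=1$, $k=1$. For $k=-1$ they reported a negative critical temperature and left the case open. Mo, Li and Xu~\cite{Mo} derived the critical point and the mean field exponents for general $p$, and arrived at the constraint $0<\alpha^2<1$. The bound $\alpha<1$ was obtained again with a pressure that depends on the horizon radius~\cite{Dayyani,Dehyadegari}, for which a zeroth-order transition was also reported~\cite{Dehyadegari}. Coexistence curves for the Maxwell and exponential sources were constructed in Refs.~\cite{ZhaoHH,Li} from equal areas in the specific volume. That rule does not in general equate the Gibbs free energies~\cite{Wei1}.

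These analyses take for granted that the competing black holes are dynamically stable. Radial stability has been shown for some related solutions~\cite{Clement,Yazadjiev}, and general master equations are available for a linear Maxwell field~\cite{Jansen}. The remarks on dynamical stability in Ref.~\cite{Zangeneh} concern four dimensions with either the charge or the dilaton switched off. We are not aware of a stability analysis of the coexisting charged phases.

In this paper we improve the constraint of Ref.~\cite{Mo} in two directions. Firstly, we show that there is a second critical region, $k=-1$ and $1<\alpha^2<n-2$, and we determine the phase diagram exactly in both regions. Secondly, we show that part of the known region is dynamically unstable and locate the boundary of that part exactly. For $p\geq1$, both phases are radially stable along the entire coexistence curve if and only if
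\begin{equation}
k=1,\quad \frac{10-n}{9}\leq\alpha^2<1,\qquad\text{or}\qquad k=-1,\quad 1<\alpha^2<n-2.\label{main}
\end{equation}

Sec.~\ref{Sec2} collects the properties of the solutions that we need. The critical points and the phase diagram are found in Sec.~\ref{Sec3}, and the coexistence curve and critical exponents in Sec.~\ref{Sec4}. The perturbation equation is derived in Sec.~\ref{Sec5} and the stability bounds are proved in Sec.~\ref{Sec6}. Sec.~\ref{Sec7} contains the conclusions.

\section{Review of the black hole solutions and their thermodynamic quantities}
\label{Sec2}

Let $d=n-1\geq2$. The theory is defined by~\cite{Zangeneh}
\begin{equation}
I=\frac{1}{16\pi}\int \dd^{n+1}x\sqrt{-g}\Big[\mathcal{R}-\frac{4}{d}(\nabla\Phi)^2-\mathcal{V}(\Phi)+\mathcal{L}\Big],\qquad
\mathcal{L}=\big(-e^{-4\alpha\Phi/d}F_{\mu\nu}F^{\mu\nu}\big)^p,\label{action}
\end{equation}
where $\mathcal{V}=2\Lambda_1e^{2\zeta_1\Phi}+2\Lambda_2e^{2\zeta_2\Phi}+2\Lambda e^{2\zeta_3\Phi}$ and
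\begin{gather}
\zeta_1=\frac{2}{\alpha d},\qquad \zeta_2=\frac{2p(d+\alpha^2)}{(2p-1)\alpha d},\qquad \zeta_3=\frac{2\alpha}{d},\qquad \Pi=\alpha^2+(d-\alpha^2)p,\nonumber\\
\Lambda_1=\frac{kd(d-1)\alpha^2}{2b^2(\alpha^2-1)},\qquad
\Lambda_2=\frac{2^{p-1}(2p-1)(p-1)\alpha^2q^{2p}}{\Pi\, b^{2pd/(2p-1)}}.
\end{gather}
Here $b>0$ is a constant and $q>0$ determines the charge. Throughout we work in the range allowed in Ref.~\cite{Zangeneh}, with a nontrivial dilaton,
\begin{equation}
0<\alpha^2<n-2,\qquad \alpha^2\neq1,\qquad \frac12<p<\frac{n+\alpha^2}{2}.\label{range}
\end{equation}
It is convenient to introduce
\begin{equation}
\lambda=1-\alpha^2,\qquad \nu=d-\lambda,\qquad \sigma=\frac{n-2p+\alpha^2}{2p-1},\qquad s=d+\sigma .
\end{equation}
In the range (\ref{range}) they satisfy
\begin{equation}
0<|\lambda|<d<s,\qquad \nu>1,\qquad s+\lambda=\frac{2\Pi}{2p-1}.\label{ineq}
\end{equation}

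We use the areal radius $\rho=b^\gamma r^{1-\gamma}$, with $\gamma=\alpha^2/(1+\alpha^2)$, in place of the coordinate $r$ of Refs.~\cite{Zangeneh,Mo}. The solution with horizon at $\rho_+$ is then
\begin{gather}
\dd s^2=-Ne^{2\chi}\dd t^2+\frac{\dd\rho^2}{N}+\rho^2\dd\Sigma_k^2,\label{metric}\\
\Phi=-\frac{\alpha d}{2}\ln\frac{\rho}{b},\qquad e^{\chi}=(1+\alpha^2)\Big(\frac{\rho}{b}\Big)^{\alpha^2},\qquad
N=\rho^{-\nu}\int_{\rho_+}^{\rho}\tilde\rho^{\,\nu-1}h(\tilde\rho)\,\dd\tilde\rho .\label{bg}
\end{gather}
The metric $\dd\Sigma_k^2$ has dimension $d$, constant curvature $k=0,\pm1$ and volume $\omega$. The function $h=h_0+h_1-h_2$ is given by
\begin{equation}
h_0=\frac{k(d-1)}{\lambda},\qquad h_1=\frac{16\pi P}{d}\,b^{2\alpha^2}\rho^{2\lambda},\qquad
h_2=\frac{p(2p-1)}{\Pi}\,\rho^2\mathcal{L}\propto\rho^{\lambda-s},\label{h}
\end{equation}
where $P=-\Lambda/8\pi>0$ is the pressure, and the Gauss law gives
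\begin{equation}
\mathcal{L}=2^pq^{2p}\big(\rho^{-2d}e^{4\alpha\Phi/d}\big)^{p/(2p-1)}.\label{gauss}
\end{equation}

The entropy, the thermodynamic volume and the specific volume are~\cite{Zangeneh,Mo}
\begin{equation}
S=\frac{\omega\rho_+^d}{4},\qquad V=\frac{\omega(1+\alpha^2)b^{\alpha^2}\rho_+^{d+\lambda}}{d+\lambda},\qquad
v=\frac{\dd V}{\dd S}=\frac{4(1+\alpha^2)}{d}\,b^{\alpha^2}\rho_+^{\lambda}.
\end{equation}
We keep $q$ and $b$ fixed, so that the mass obeys $\dd M=T\dd S+V\dd P$ and black holes at equal pressure solve the same field equations. The temperature is
\begin{equation}
T=\tau_0+\tau_1-\tau_2,\qquad \tau_i=\frac{1+\alpha^2}{4\pi b^{\alpha^2}}\,\rho_+^{-\lambda}h_i(\rho_+).\label{T}
\end{equation}
The three terms scale as $\rho_+^{-\lambda}$, $\rho_+^{\lambda}$ and $\rho_+^{-s}$. In the notation of Ref.~\cite{Mo},
\begin{equation}
\tau_0=\frac{A}{v},\qquad \tau_1=Pv,\qquad \tau_2=Cv^{B+1},\label{tau}
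\end{equation}
with
\begin{equation}
A=\frac{k(d-1)(1+\alpha^2)^2}{\pi\lambda d},\quad B=-1-\frac{s}{\lambda},\quad
C=\frac{2^{p-4}p(2p-1)q^{2p}d}{\pi\Pi}\Big[\frac{4(1+\alpha^2)}{d}\Big]^{-B}b^{\frac{2\alpha^2(np-2p+1)}{(2p-1)\lambda}}>0 .
\end{equation}

\section{Critical points and phase diagram of topological dilaton black holes}
\label{Sec3}

In this section and the next, a prime denotes the derivative with respect to $\ln\rho_+$ at fixed $P$. Since $\partial T/\partial P=v\neq0$, the conditions $\partial_vP=\partial_v^2P=0$ are equivalent to $T'=T''=0$. By Eq.~(\ref{T}) these read $\lambda(\tau_0-\tau_1)=s\tau_2$ and $\lambda^2(\tau_0+\tau_1)=s^2\tau_2$. Hence
\begin{equation}
\tau_0=\frac{s(s+\lambda)}{2\lambda^2}\tau_2,\qquad \tau_1=\frac{s(s-\lambda)}{2\lambda^2}\tau_2,\qquad T_c=\frac{s^2-\lambda^2}{\lambda^2}\tau_2 .\label{crit}
\end{equation}
All three coefficients are positive for either sign of $\lambda$. The first equation therefore has a solution, which is unique, exactly when $A>0$. Then $P_c$ and $T_c$ are positive as well. So a critical point exists if and only if $k(1-\alpha^2)>0$, that is, in the two regions
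\begin{equation}
\text{spherical: } k=1,\;0<\alpha^2<1,\qquad\qquad \text{hyperbolic: } k=-1,\;1<\alpha^2<n-2 .\label{regions}
\end{equation}
The hyperbolic region is nonempty for every $n\geq4$. In both regions Eq.~(\ref{crit}) gives the expressions of Ref.~\cite{Mo},
\begin{equation}
v_c^{B+2}=\frac{2A}{B(B+1)C},\qquad T_c=\frac{2A(B+2)}{(B+1)v_c},\qquad P_c=\frac{A(B+2)}{Bv_c^2},\qquad
\frac{P_cv_c}{T_c}=\frac{s}{2(s+\lambda)} .\label{critvalues}
\end{equation}
The sign pattern $A,B,C>0$ appears among the positivity conditions of Ref.~\cite{Mo}, but it is lost in the constraint $0<\alpha^2<1$ stated there. From now on we assume Eq.~(\ref{regions}).

We must still show that the new critical point belongs to a transition between equilibrium black holes. Put $x=\ln(\rho_+/\rho_c)$, where $\rho_c$ is the critical radius. The function $e^{sx}T$ increases strictly from a negative value to $+\infty$. Thus $T$ has a single zero, and so does $h$. It follows from Eq.~(\ref{bg}) that whenever $T>0$ one has $N>0$ for all $\rho>\rho_+$, so $\rho_+$ is the outermost horizon. Also $T'+sT>0$, so $T>0$ wherever $T'\leq0$.

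Utilizing Eq.~(\ref{crit}), one finds $T'=s\tau_2Y(x)$ with
\begin{equation}
Y=1+\frac{s-\lambda}{2\lambda}\frac{P}{P_c}e^{(s+\lambda)x}-\frac{s+\lambda}{2\lambda}e^{(s-\lambda)x},\qquad
Y'=\frac{s^2-\lambda^2}{2\lambda}e^{(s-\lambda)x}\Big(\frac{P}{P_c}e^{2\lambda x}-1\Big).
\end{equation}
For either sign of $\lambda$, $Y$ decreases from $1$ to the minimum
\begin{equation}
Y_{\min}=1-(P/P_c)^{-(s-\lambda)/(2\lambda)}
\end{equation}
and then increases to $+\infty$. Moreover $T\to+\infty$ as $x\to+\infty$. If $\lambda(P-P_c)\geq0$, there is therefore exactly one black hole at each positive temperature. If
\begin{equation}
\lambda(P-P_c)<0,\label{twophase}
\end{equation}
then $T$ has one local maximum $T_+$ followed by one local minimum $T_->0$. These separate a small, an intermediate and a large branch. Since
\begin{equation}
C_P=\frac{TSd}{T'},\qquad \kappa_T=-\frac1V\Big(\frac{\partial V}{\partial P}\Big)_T=\frac{(d+\lambda)v}{T'},\label{response}
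\end{equation}
both response functions are positive on the small and large branches.

At ensemble temperature $T_0$ we have $(M-T_0S)'=(T-T_0)S'$. The intermediate black hole is a local maximum of $M-T_0S$ between the other two, so it is never preferred. For $T_-\leq T_0\leq T_+$, the Gibbs free energies of the large and small black holes differ by
\begin{equation}
G_l-G_s=\int_{x_s}^{x_l}(T-T_0)S'\,\dd x .\label{DG}
\end{equation}
This is positive at $T_0=T_-$ and negative at $T_0=T_+$, and its derivative with respect to $T_0$ is $S_s-S_l<0$. Hence each pressure satisfying Eq.~(\ref{twophase}) has exactly one transition, which is of first order. The Gibbs free energy is continuous, and there is no zeroth-order or reentrant transition within this family of solutions. The coexistence curve has slope $\dd T/\dd P=(V_l-V_s)/(S_l-S_s)>0$.

In the hyperbolic region the transition thus occurs for $P>P_c$ and $T>T_c$. Such reverse Van der Waals behavior is known in Lovelock gravity~\cite{Frassino}, and a reversal at $\alpha>1$ was found for a different, asymptotically AdS, dilaton black hole in Ref.~\cite{Dehyadegari2}. For the present solutions, Ref.~\cite{Zangeneh} noticed numerically a change of local stability at $k=-1$, $\alpha>1$, and described it as a Hawking-Page transition.

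Note that Refs.~\cite{Dayyani,Dehyadegari} use the pressure $\tilde P=\frac{n+\alpha^2}{n-\alpha^2}(b/\rho_+)^{2\alpha^2}P$. Black holes with equal $\tilde P$ and different radii have different $\Lambda$. The zeroth-order transition of Ref.~\cite{Dehyadegari} therefore compares solutions of different theories, and it does not conflict with the result above.

\section{Coexistence curve and critical exponents of topological dilaton black holes}
\label{Sec4}

We parametrize the curve by the ratio of the two radii, as was done for RN-AdS black holes in Refs.~\cite{Wei2,Cui}. Write $x_{l,s}=\bar x\pm\xi$ with $\xi>0$, and let a bar denote values at $\bar x$. After an integration by parts in Eq.~(\ref{DG}), the equality of temperatures and of Gibbs free energies becomes
\begin{equation}
\int_{x_s}^{x_l}T'\,\dd x=0,\qquad \int_{x_s}^{x_l}T'S\,\dd x=0 .\label{moments}
\end{equation}
With $J_c=\sinh(c\xi)/c$, these are the linear equations
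\begin{equation}
\lambda(\bar\tau_0-\bar\tau_1)J_\lambda=s\bar\tau_2J_s,\qquad
\lambda(\bar\tau_0J_{d-\lambda}-\bar\tau_1J_{d+\lambda})=s\bar\tau_2J_\sigma .\label{linear}
\end{equation}
Since $J_c$ increases strictly with $|c|$, they have the unique solution $\bar\tau_0=F_+\bar\tau_2$, $\bar\tau_1=F_-\bar\tau_2$, where
\begin{equation}
F_\pm(\xi)=\frac{s\,(J_sJ_{d\pm\lambda}-J_\lambda J_\sigma)}{\lambda J_\lambda\,(J_{d+\lambda}-J_{d-\lambda})}.\label{F}
\end{equation}
Substituting into Eq.~(\ref{tau}), we obtain the coexistence curve
\begin{equation}
\bar v^{B+2}=\frac{A}{CF_+},\qquad P=\frac{AF_-}{F_+\bar v^2},\qquad
T=\frac{A}{F_+\bar v}\big[(F_++F_-)\cosh\lambda\xi-\cosh s\xi\big].\label{curve}
\end{equation}

Every $\xi>0$ gives a physical point. Indeed, Eq.~(\ref{moments}) forces $T'$ to change sign at least twice. If it changed sign only at $x_0$, the integral of $[S-S(x_0)]T'$ could not vanish. Now $e^{sx}T'$ is a sum of three exponentials with exponents $0$ and $s\pm\lambda$, and by Descartes' rule their coefficients must alternate in sign. For either sign of $\lambda$ this means $F_\pm>0$. The vanishing of Eq.~(\ref{DG}) requires a third black hole of the same temperature between $x_s$ and $x_l$, so these two lie on the small and large branches. Each pressure in the interval (\ref{twophase}) has exactly one coexisting pair. Therefore $P(\xi)$ is a continuous bijection of $(0,\infty)$ onto that interval, and so it is monotonic.

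As $\xi\to0$ one has $F_\pm\to s(s\pm\lambda)/(2\lambda^2)$, which is the critical point. As $\xi\to\infty$, Eq.~(\ref{F}) gives $F_\pm\simeq e^{(s-|\lambda|)\xi}J_{d\pm\lambda}/J_{d+|\lambda|}$. For the small black hole this implies
\begin{equation}
\frac{(\tau_0,\tau_1,\tau_2)}{\tau_2}=\big(F_+e^{(\lambda-s)\xi},\,F_-e^{-(\lambda+s)\xi},\,1\big)\;\longrightarrow\;
\begin{cases}(1,0,1), & k=1,\\ (0,1,1), & k=-1 .\end{cases}\label{limit}
\end{equation}
For the large black hole it implies $\tau_2/\tau_0\to0$ and $\tau_1/\tau_0\to(d+\lambda)/(d-\lambda)$. Since $\tau_0\tau_1=AP$, we get $T^2/P\to4Ad^2/(d^2-\lambda^2)$. The spherical curve ends at $T=P=0$, while the hyperbolic curve extends to infinite temperature.

For $d=2$, $\lambda=1$, $s=3$, Eq.~(\ref{curve}) reduces to the RN-AdS curve $(T/T_c)^2=(P/P_c)(3-\sqrt{P/P_c})/2$~\cite{Spallucci}. A hyperbolic example can also be written without a parameter. Take $n\geq6$, $\alpha^2=(n+1)/2$ and $p=2n/(n+1)$, so that $\sigma=-\lambda=d/2$. Then $F_+=3$, $F_-=2+4\cosh^2\lambda\xi$ and $T/T_c=\cosh\lambda\xi$, which gives the parabola
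\begin{equation}
\frac{P}{P_c}=\frac13+\frac23\Big(\frac{T}{T_c}\Big)^2,\qquad T\geq T_c .
\end{equation}

To find the critical exponents, note that $F_\pm$ are even and analytic in $\xi$. Eqs.~(\ref{linear}) and (\ref{curve}) give $F_+-F_-=\sinh s\xi/\sinh\lambda\xi$ and $P\propto F_-F_+^{-(s+\lambda)/(s-\lambda)}$. Because $F_+(0)/F_-(0)=(s+\lambda)/(s-\lambda)$, only the difference $F_+-F_-$ enters $P$ at order $\xi^2$. Using also the slope $\dd T/\dd P\to v_c$, we obtain
\begin{equation}
\frac{P}{P_c}=1-\frac{\lambda(s+\lambda)}{3}\xi^2+O(\xi^4),\qquad \frac{T}{T_c}=1-\frac{s\lambda}{6}\xi^2+O(\xi^4).
\end{equation}
Thus $V_l-V_s\propto|T-T_c|^{1/2}$. On the critical isochore $T'=\lambda(T-T_c)$, so $\kappa_T\propto|T-T_c|^{-1}$ by Eq.~(\ref{response}). At the critical point $T'''=s\lambda^2T_c\neq0$, so $|P-P_c|\propto|V-V_c|^3$ on the critical isotherm. Finally $C_V=0$, because $V$ fixes $S$. The hyperbolic critical point therefore has the mean field exponents $(0,1/2,1,3)$.

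\section{Radial perturbations of topological dilaton black holes}
\label{Sec5}

We call a perturbation radial if it preserves the local symmetry of $\dd\Sigma_k^2$. Let $N$, $\chi$ and $\Phi$ in Eq.~(\ref{metric}) depend on both $t$ and $\rho$, with derivatives denoted by a dot and a prime. The Maxwell equations still integrate to Eq.~(\ref{gauss}), and we hold the conserved charge fixed. The gauge field then enters the dilaton equation and the $(t,\rho)$ Einstein equations only through
\begin{equation}
W(\Phi,\rho)=\mathcal{V}+(2p-1)\mathcal{L},\qquad Z(\Phi,\rho)=k(d-1)-\frac{\rho^2W}{d}.
\end{equation}
These Einstein equations are
\begin{gather}
\chi'=\frac{4\rho}{d^2}\Big(\Phi'^2+\frac{e^{-2\chi}\dot\Phi^2}{N^2}\Big),\qquad \dot N=-\frac{8\rho}{d^2}N\dot\Phi\Phi',\label{E1}\\
\rho e^{-\chi}(Ne^{\chi})'+(d-1)N=Z,\label{E2}
\end{gather}
and the angular ones follow from the Bianchi identity. With the help of Eq.~(\ref{E2}), the dilaton equation $\Box\Phi=(d/8)\partial_\Phi W$ becomes
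\begin{equation}
-e^{-\chi}\partial_t\Big(\frac{e^{-\chi}\dot\Phi}{N}\Big)+\frac{N}{\rho}(\rho\Phi')'+\frac{Z}{\rho}\Phi'=\frac{d}{8}\,\partial_\Phi W .\label{E3}
\end{equation}

$W$ is a sum of four terms $W_i\propto e^{4\alpha\kappa_i\Phi/d}$. On the background (\ref{bg}) they satisfy
\begin{equation}
\begin{array}{c|cccc}
\text{term} & \Lambda_1 & \Lambda_2 & \;\Lambda\; & (2p-1)\mathcal{L}\\ \hline
\kappa_i & 1/\alpha^2 & \;p(d+\alpha^2)/[(2p-1)\alpha^2]\; & 1 & p/(2p-1)\\
(\kappa_i-1)W_i\; & \;-kd(d-1)/\rho^2\; & (p-1)\mathcal{L} & 0 & -(p-1)\mathcal{L}
\end{array}\label{terms}
\end{equation}
and $Z=h$. Summing the last row gives
\begin{equation}
\partial_\Phi Z=\frac{4\alpha}{d}Z,\label{ZZ}
\end{equation}
which is Eq.~(\ref{E3}) for the background.

Now let $\Phi\to\Phi+\varphi$. The background has $\dot\Phi=0$ and $(\rho\Phi')'=0$, so the metric perturbations drop out of the linearization of Eq.~(\ref{E3}). What remains is a Klein-Gordon equation on the background,
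\begin{equation}
\Box\varphi=\mu^2\varphi,\qquad \mu^2=\frac d8\,\partial_\Phi^2W-\frac{\alpha}{2}\,\partial_\Phi W=\frac{2\alpha^2}{d}\sum_i\kappa_i(\kappa_i-1)W_i .\label{master}
\end{equation}
Substituting Eq.~(\ref{terms}), we find
\begin{equation}
\mu^2=-\frac{2k(n-2)}{\rho^2}+\frac{2p(p-1)}{2p-1}\,\mathcal{L}.\label{mu}
\end{equation}
The backreaction is fully included. Indeed, given a solution $\varphi$, the perturbations $\delta N/N=-\delta\chi=4\alpha\varphi/d$ solve the linearization of Eq.~(\ref{E1}), and also that of Eq.~(\ref{E2}) because of Eq.~(\ref{ZZ}). They multiply the $(t,\rho)$ metric by $1-4\alpha\varphi/d$, so they are regular wherever $\varphi$ is. The residual gauge freedom is a redefinition of $t$, under which $\varphi$ is invariant. The first term of Eq.~(\ref{mu}) survives as $\alpha\to0$ because $\zeta_1$ diverges in that limit. It is absent in the Einstein-Maxwell theory.

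Put $\varphi=e^{\Omega t}\psi(\rho)$ and $\dd r_*=e^{-\chi}\dd\rho/N$. Then $\rho^{d/2}\psi$ is an eigenfunction, with eigenvalue $-\Omega^2$, of
\begin{equation}
-\partial_{r_*}^2+Ne^{2\chi}\mu^2+\rho^{-d/2}\big(\partial_{r_*}^2\rho^{d/2}\big).\label{schr}
\end{equation}
For $T>0$ the potential decays exponentially at the horizon. In both regions $Ne^{\chi}\sim\rho^{1+|\lambda|}$ at large $\rho$, so infinity lies at a finite value of $r_*$, which we take to be $0$. There the last term of Eq.~(\ref{schr}) behaves as $j(j+1)/r_*^2$ with $j=d/(2|\lambda|)>1/2$, and $Ne^{2\chi}\mu^2$ is bounded below. Since $j(j+1)>3/4$, the operator is essentially self-adjoint on smooth functions of compact support, and no boundary condition has to be chosen. Its negative spectrum is discrete. By the min-max principle, the number of negative eigenvalues is the largest dimension of a space of such functions on which its quadratic form is negative~\cite{Reed}. Each negative eigenvalue gives a growing mode that behaves as $e^{\Omega(t+r_*)}$ near the future horizon and is regular there. We call the black hole radially stable if there is no such mode.

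The quadratic form is $\int\rho^de^{\chi}[N(\partial_\rho\psi)^2+\mu^2\psi^2]\dd\rho$. To simplify it, we define $y=(\rho/\rho_+)^\nu$, $z=y-1$ and
\begin{equation}
\ell=\frac{\lambda}{\nu},\qquad \theta=\frac{\sigma}{\nu},\qquad K=1+\theta+2\ell=\frac{s+\lambda}{\nu},\qquad
\epsilon=\frac{p-1}{2p-1}=\frac{\nu(1-\theta)}{2(\nu+1)},\qquad g=y^{-1-\theta}.
\end{equation}
Thus $p\geq1$ is equivalent to $\theta\leq1$, and $\nu>1$ implies
\begin{equation}
\tfrac14|1-\theta|\leq|\epsilon|\leq\tfrac12|1-\theta| .\label{eps}
\end{equation}
Eqs.~(\ref{ineq}), (\ref{h}) and (\ref{mu}) give $\rho^2\mu^2=-2\lambda h_0+\epsilon(s+\lambda)h_2$, and Eq.~(\ref{bg}) gives $\nu yN=\int_1^yh\,\dd y$. From here on a prime denotes $\partial_y$. Up to a positive factor, the form is
\begin{gather}
E[\psi]=\int_1^\infty\big(D\psi'^2+U\psi^2\big)\dd y,\label{E}\\
D=yH,\qquad H=\int_1^y\big(\tau_0+\tau_1y^{2\ell}-\tau_2g\big)\dd y,\qquad U=-2\ell\tau_0+\epsilon K\tau_2\,g .\nonumber
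\end{gather}
Note that $E$ is linear in the three terms $\tau_i$ of the temperature.

\section{Dynamical stability of the coexisting and critical black holes}
\label{Sec6}

We use two standard tools. The first is the $S$-deformation~\cite{Ishibashi}. For any smooth function $X$, expanding $\int D(\psi'+X\psi/D)^2\dd y\geq0$ gives
\begin{equation}
E[\psi]\geq\int_1^\infty\Big(X'-\frac{X^2}{D}+U\Big)\psi^2\,\dd y .\label{S}
\end{equation}
The second is the sharpness of Hardy's inequality~\cite{Hardy}: for every $c>1/4$ there is a smooth $\psi_0$ of compact support in $z>0$ with $\int(z^2\psi_0'^2-c\psi_0^2)\dd z<0$. Suppose that, either as $z\to0$ or as $z\to\infty$,
\begin{equation}
D/z^2\to D_*>0,\qquad U\to U_*,\qquad \tfrac14D_*+U_*<0 .\label{hardy}
\end{equation}
Take $c=-U_*/D_*$. Then $E[\psi_0(z/L)]/L$ has a negative limit as $L\to0$ or $L\to\infty$ respectively. Widely separated values of $L$ give infinitely many functions with disjoint supports and $E<0$.

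\subsection{Spherical black holes}

We will show that the stability of the coexisting phases is decided by the two inequalities
\begin{equation}
\frac14-2\ell\geq0,\qquad \frac{1+\theta}{8}-2\ell+\epsilon K\geq0 .\label{cond}
\end{equation}
They can be written as $\nu\geq8\lambda$ and $(1+8\epsilon)(s+\lambda)\geq18\lambda$. In the original parameters they read
\begin{equation}
n+9\alpha^2\geq10,\qquad (10p-9)\,\Pi\geq9(2p-1)^2(1-\alpha^2).\label{cond2}
\end{equation}
For $p\geq1$ the second follows from the first, by Eq.~(\ref{eps}) and $K>1$.

Assume first that Eq.~(\ref{cond}) holds. Denote by $E_{101}$ the form (\ref{E}) with $(\tau_0,\tau_1,\tau_2)=(1,0,1)$, and similarly for other values. Since $T>0$, the number $\eta=\tau_2/(\tau_0+\tau_1)$ lies in $(0,1)$, and
\begin{equation}
E=(1-\eta)(\tau_0E_{100}+\tau_1E_{010})+\eta(\tau_0E_{101}+\tau_1E_{011}).
\end{equation}
It suffices to show that these four forms are nonnegative. The form $E_{010}$ has $U=0$. For $E_{100}$ we have $D=yz\geq z^2$, and the choice $X=z/2$ makes the bracket in Eq.~(\ref{S}) at least $1/4-2\ell\geq0$. Since $\ell>0$, we also have $E_{011}\geq E_{101}$. It remains to consider $E_{101}$, for which
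\begin{equation}
D(1)=D'(1)=0,\qquad D''=2+(\theta-1)g,\qquad U=-2\ell+\epsilon Kg .\label{101}
\end{equation}

If $p\geq1$, then $D'''\geq0$. Hence $(2DD''-D'^2)'=2DD'''\geq0$, so $D'^2\leq2DD''$. Choosing $X=D'/4$ and using Eq.~(\ref{eps}), we get
\begin{equation}
X'-\frac{X^2}{D}+U\geq\frac{D''}{8}+U=\frac14-2\ell+\Big(\epsilon K-\frac{1-\theta}{8}\Big)g\geq0 .
\end{equation}

If $p<1$, then $D''$ decreases from $1+\theta$ to $2$, so $D\geq z^2D''/2$. Choosing $X=(1+\theta)z/4$, we get
\begin{equation}
X'-\frac{X^2}{D}\geq\frac{1+\theta}{8}-\frac{(\theta^2-1)(1-g)}{8D''}\geq\frac{1+\theta}{8}-\frac{\theta^2-1}{16}(1-g).
\end{equation}
In this case $U=-2\ell+\epsilon K+|\epsilon|K(1-g)$, and $|\epsilon|K\geq(\theta^2-1)/4$ by Eq.~(\ref{eps}). The bracket in Eq.~(\ref{S}) is therefore nonnegative by the second inequality in Eq.~(\ref{cond}). This proves that every black hole with $P>0$ and $T>0$ is radially stable.

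Assume now that Eq.~(\ref{cond}) fails. By Eq.~(\ref{101}), the form $E_{101}$ has
\begin{equation}
(D_*,U_*)=(1,\,-2\ell)\quad\text{as } z\to\infty,\qquad
(D_*,U_*)=\Big(\frac{1+\theta}{2},\,-2\ell+\epsilon K\Big)\quad\text{as } z\to0 .
\end{equation}
So Eq.~(\ref{hardy}) holds at one end at least. For any integer $\mathcal{N}$, fix $\mathcal{N}$ functions with disjoint compact supports and $E_{101}<0$. By Eq.~(\ref{limit}), the form $E/\tau_2$ of the coexisting small black hole converges to $E_{101}$ on each of them as $\xi\to\infty$. That black hole therefore has at least $\mathcal{N}$ growing modes at all sufficiently low coexistence temperatures.

We conclude that \emph{the spherical phases are radially stable along the whole coexistence curve if and only if Eq.~(\ref{cond2}) holds. Otherwise the number of growing modes of the small phase diverges as $T\to0$.} By continuity the instability extends to neighboring small black holes, which have $C_P>0$, $\kappa_T>0$ and the lowest Gibbs free energy in the family.

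The second inequality in Eq.~(\ref{cond}) is the Breitenlohner-Freedman bound~\cite{BF} in the throat of the limiting extremal black hole. The first can be checked independently. For $\alpha^2=d_1/(d+d_1)$ with an integer $d_1\geq2$ and $q=P=\rho_+=0$, the metric (\ref{metric}) is the reduction on $S^{d_1}$ of the product of time with the Ricci-flat cone over $S^d\times S^{d_1}$. The inequality $n+9\alpha^2\geq10$ then says that the cone has dimension $d+d_1+1\geq10$. This is the known critical dimension of such cones~\cite{Kol}.

\subsection{Hyperbolic black holes}

For $k=-1$ and $p\geq1$, Eq.~(\ref{mu}) gives $\mu^2>0$. Hence \emph{all hyperbolic black holes with $p\geq1$ are radially stable}. This includes the Maxwell field and the conformally invariant field $p=(n+1)/4$, and it completes the proof of Eq.~(\ref{main}).

Some restriction on $p$ is necessary. The form $E_{011}$ has $(D_*,U_*)=(K/2,\epsilon K)$ as $z\to0$, so Eq.~(\ref{hardy}) holds when $\epsilon<-1/8$, that is, when $p<9/10$. By Eq.~(\ref{limit}) and the argument above, the small phase then has arbitrarily many growing modes at high coexistence temperature.

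As an example, Table~\ref{tb1} applies these results to $p=2$, $n=7$, the case worked out in Ref.~\cite{Mo}. The spherical bound is $\alpha^2\geq1/3$. It excludes $\alpha=0.1$, $0.25$ and $0.5$, which are three of the four couplings tabulated there.

\begin{table}[h]
\caption{Phase transition and radial stability for $p=2$, $n=7$.}
\label{tb1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$k$ & $\alpha$ & $P_cv_c/T_c$ & coexistence & coexisting phases\\ \hline
$1$ & $1/2$ & $85/188$ & $T<T_c$ & small phase unstable at low $T$\\
$1$ & $3/4$ & $115/244$ & $T<T_c$ & stable\\
$-1$ & $\sqrt2$ & $23/40$ & $T>T_c$ & stable\\
$-1$ & $2$ & $25/32$ & $T>T_c$ & stable
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Critical black holes}

Finally we ask whether an instability can reach the critical point. We divide $E$ by $\tau_0$. By Eq.~(\ref{crit}), the coefficients $(\tau_0,\tau_1,\tau_2)$ become $(1,u,w)$ with
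\begin{equation}
u=\frac{1+\theta}{K},\qquad w=\frac{2\ell^2}{K(K-\ell)} .
\end{equation}
Let $n\geq4$, so that $|\ell|<1/2$, and put $\epsilon_-=\max(0,-\epsilon)$.

For $k=-1$, Eq.~(\ref{eps}) and $K-\ell>\theta$ give $\epsilon_-Kw<\ell^2$. Hence $U>2|\ell|-\ell^2>0$.

For $k=1$, put $m=2\ell\in(0,1)$, so that $u>1/(1+m)$. We choose $X=H$ in Eq.~(\ref{S}). Since $yH'-H=H'(1)+\int_1^yyH''\dd y$ and $yH''\geq mu\,y^m$, we obtain
\begin{equation}
y\Big(X'-\frac{X^2}{D}+U\Big)\geq\Big[\frac{u}{1+m}-(1+\epsilon_-K)w\Big]+\Big[1+\frac{mu}{1+m}y^{1+m}-my\Big].
\end{equation}
In the first bracket $u/(1+m)>1/4$. For $\theta\leq1$ the subtracted term is $w<2\ell^2/[(1+\ell)(1+2\ell)]<1/6$. For $\theta>1$, Eq.~(\ref{eps}) and $K>2$ bound it by $\ell^2\theta/(K-\ell)<1/4$. So the first bracket is positive. The second bracket is smallest at $y=u^{-1/m}$, where it equals
\begin{equation}
1-\frac{m^2}{1+m}u^{-1/m}\geq1-m^2(1+m)^{(1-m)/m}\geq1-m^2e^{1-m}\geq0 .
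\end{equation}
Thus \emph{for $n\geq4$ the critical black hole is radially stable in both regions and for every allowed $p$.}

This statement fails for $n=3$. The trial function $\psi=y^{-2}$ gives
\begin{equation}
E=\frac{1-2\ell}{3}+\frac{u}{3-2\ell}-\frac{(1-\epsilon K)w}{4+\theta}.
\end{equation}
It can be cut off with an arbitrarily small change of $E$, logarithmically at the horizon where $D=O(z)$, and linearly at infinity where $D=O(y^{2+2\ell})$ with $\ell<1$. As $\alpha\to0$ and $p\to3/2$ within the range (\ref{range}), we have $\ell\to1$, $\theta\to0$, $\epsilon K\to3/4$ and $u,w\to1/3$. Then $E\to-1/48$. So in four dimensions there is an open set of allowed parameters for which the critical black hole itself is unstable.

\section{Conclusions}
\label{Sec7}

In this paper we have determined when dilaton black holes with power-law Maxwell field have a Van der Waals like transition at fixed charge. The necessary and sufficient condition for a critical point is $k(1-\alpha^2)>0$. It adds to the region of Ref.~\cite{Mo} a hyperbolic region with $1<\alpha^2<n-2$, where the coexistence curve starts at the critical point and runs to infinite temperature. In both regions the curve is given exactly by Eq.~(\ref{curve}), and the exponents are those of mean field theory.

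We have also shown that thermodynamic stability of these phases does not imply dynamical stability. The spherical phases are radially stable along the whole curve exactly when Eq.~(\ref{cond2}) holds. For the four-dimensional Einstein-Maxwell-dilaton black hole this requires $\alpha^2\geq7/9$. At weaker coupling, the low-temperature part of the usual phase diagram involves a black hole with exponentially growing modes. The hyperbolic phases with $p\geq1$ have no such radial modes, and neither does any critical black hole with $n\geq4$.

Several questions remain open. A growing radial mode establishes instability, but our stability statements cover linear radial perturbations only. We have not decided the stability of the whole hyperbolic curve for $9/10\leq p<1$, nor located the full set of unstable critical points for $n=3$. Finally, the instability suggests that there are further black holes whose dilaton profile is not logarithmic. If they exist, they should be included in the low-temperature phase diagram.

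\end{document}
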